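\documentclass[prd,amsmath,notitlepage,twocolumn,10pt]{revtex4-2}
\usepackage{amssymb,amsmath,mathtools,times}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\def\cO{\mathcal{O}}
\def\cS{\mathcal{S}}
\def\cM{\mathcal{M}}
\def\rin{\mathrm{in}}
\def\rout{\mathrm{out}}

\begin{document}

\title{Pole-free Pad\'e-type metrics with optimally convergent\\ quasinormal modes and light rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Continued fractions are widely used to rebuild a black hole metric from its near-horizon and far-field expansions. They can have poles outside the horizon, and their convergence is usually inferred from examples. We construct rational interpolating metrics that use the same input and are regular for all non-extremal data at every order. For every static, spherically symmetric, non-extremal black hole that is analytic in $1/r$ from the horizon to infinity, we prove that the metric functions, light rings and quasinormal frequencies converge geometrically, with an explicit rate and without spurious modes. The rate is reached with no knowledge of the singularities of the metric, and no method based on the same coefficients can guarantee a better one. Order $n$ controls the spectrum, away from the branch cut, up to frequencies of order $n/\ln n$. In contrast, the M-fraction and Rezzolla--Zhidenko expansions diverge for a generic analytic metric. Our three-parameter approximant gives the exact leading shift of the light ring for the Reissner--Nordstr\"om, Bardeen and Hayward black holes.
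\end{abstract}

\maketitle

\section{Introduction}

The strong-field region of black holes is now observed in two ways: through the gravitational waves emitted in mergers \cite{LIGO} and through horizon-scale radio images \cite{EHT}. The late part of the first signal is described by quasinormal modes (QNMs), and the size of the shadow in the second is set by light rings (LRs) \cite{BCS}. Many alternatives to the vacuum solutions of general relativity have been proposed \cite{CP}, so it is useful to compute both quantities without selecting a model.

Often a metric is known only through its expansions at the horizon and at infinity. The Rezzolla--Zhidenko (RZ) parameterization \cite{RZ} joins them by a C-fraction, and performs very well on many metrics and their QNMs \cite{KR20,KZ22,K22}. The effective metric description extends a near-horizon series by Pad\'e resummation \cite{EMD1,EMD2}. Simovic and Terno \cite{ST} introduced two-point approximants based on M-fractions. Maharana, Simovic, Soranidis and Terno \cite{MSST}, whose paper is our starting point, identified the simplest such approximant and applied it to gravitational QNMs and to LRs.

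These constructions leave three problems. First, the approximants may be singular outside the horizon, so that regions of parameter space \cite{MSST,KR22} or individual orders \cite{KR20,EGB} must be discarded. Second, uniform convergence of Pad\'e approximants is guaranteed only for special classes, such as Stieltjes functions \cite{BGM}. For general black hole metrics the evidence that we know of is numerical. Third, even uniform convergence of the metric for real $r$ would say little about QNMs, which are unstable under small changes of the potential \cite{Nollert,JMS}.

Here we solve all three problems for metrics that are analytic in $1/r$. We construct rational approximants that are always regular and obey an explicit error bound (Theorem~\ref{t-metric}), and show that no such bound holds for the M-fraction or RZ expansions (Theorem~\ref{t-div}). We then prove that QNMs and LRs converge, and that the rates are the best possible (Theorems~\ref{t-qnm}--\ref{t-lr}).

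Several ingredients are classical. Minimal-norm interpolation and the extremal role of Blaschke products belong to the theory of optimal recovery \cite{GW59,MR}, and rational approximants with assigned poles are known as Pad\'e-type \cite{Brez}. Costin and Dunne \cite{CD} found the optimal reconstruction from one Taylor series when the domain of analyticity is given. Our scheme selects the domain from the data, in the spirit of adaptive estimation \cite{Lepskii}. We define QNMs by complex scaling, as in Refs.~\cite{BMB,Stucker}. Gajic and Warnick \cite{GaW} proved that the Kerr frequencies in a sector are stable under perturbations that are small in Gevrey-type norms. We need a quantitative estimate for general static metrics in the whole cut plane, and derive it directly.

In Sec.~\ref{s-metrics} we construct the approximants and compare them with the continued fractions. Sec.~\ref{s-qnm} treats QNMs and Sec.~\ref{s-lr} treats LRs. Limitations are discussed in Sec.~\ref{s-disc}, and the longer proofs are given in the appendices.

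We set $G=c=1$ and measure lengths in units of the horizon radius, $r_g=1$. We use the coordinates $x=r-1$, $u=1/r$ and $z=2u-1$. The horizon is at $z=1$ and infinity is at $z=-1$. The letters $c$ and $C$ denote positive constants that may change from line to line.

\section{Pad\'e-type metrics}\label{s-metrics}

We first describe the approximation of a single function (Sec.~\ref{s-approx}). We then apply it to metrics (Secs.~\ref{s-gen}--\ref{s-ex}) and compare it with the existing expansions (Sec.~\ref{s-comp}).

\subsection{Pad\'e-type approximants}\label{s-approx}

The \emph{data} of a real function $g(z)$ are its derivatives of orders $0,\dots,n_\pm-1$ at $z=\pm1$, where $n_\pm\geqslant1$. Their \emph{order} is $n=\max(n_+,n_-)$, and they are \emph{balanced} if $n_+=n_-$.

For $R>1$ let $E_R$ be the ellipse $|z-1|+|z+1|<R+1/R$, and let $\bar E_1=[-1,1]$. For a Chebyshev series $g=\sum_j g_jT_j(z)$ define the seminorm
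\begin{equation}
\|g\|_R^2=\sum_{j\geqslant2}|g_j|^2R^{2j}.
\end{equation}
If it is finite, then $g$ is holomorphic in $E_R$. Conversely, $\|g\|_R\leqslant2\sup_{E_R}|g|$, by Eq.~\eqref{parseval} below. Hence every function that is analytic on $[-1,1]$ has $\|g\|_R<\infty$ for some $R>1$.

Given data with $g(\pm1)>0$, we build the approximant $g^{[n]}$ in three steps.

\emph{(i) Interpolation.} Let $G_R$ be the function of least seminorm $\|\cdot\|_R$ that has the given data. With $y=R^{-2}$, $\vartheta=y\partial_y$ and
\begin{equation}
K(y,z)=\sum_{j\geqslant0}y^jT_j(z)=\frac{1-yz}{1-2yz+y^2},
\end{equation}
it has the form
\begin{align}
G_R(z)={}&c_0+c_1z+P_+(\vartheta^2)K(y,z)\nonumber\\
&+P_-(\vartheta^2)K(y,-z).\label{GR}
\end{align}
Here $\vartheta$ acts only on $K$, and $P_\pm$ are polynomials of degree less than $n_\pm$ that satisfy
\begin{equation}
P_+(0)+P_-(0)=0,\qquad P_+(1)-P_-(1)=0.\label{side}
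\end{equation}
The data and Eq.~\eqref{side} form a square linear system, which is never singular. The function $G_R$ is rational, and its only possible finite poles are $z=\pm\frac12(R^2+R^{-2})$.

\emph{(ii) Placement of the poles.} If the data are those of a linear function, let $G^{[n]}$ be that function. Otherwise $\|G_R\|_R$ increases continuously and strictly from $0$ to $\infty$ as $R$ runs over $(1,\infty)$. We solve the algebraic equation
\begin{equation}
\|G_{R_n}\|_{R_n}=n\label{select}
\end{equation}
for $R_n$ and put $G^{[n]}=G_{R_n}$.

\emph{(iii) Positivity.} We set
\begin{equation}
g^{[n]}=G^{[n]}+\sigma_n(1-z)^{n_+}(1+z)^{n_-},\label{pos}
\end{equation}
where $\sigma_n\geqslant0$ is the least number for which $g^{[n]}\geqslant\min\{g(1),g(-1)\}/(2n)$ on $[-1,1]$. It is finite because the inequality already holds near both endpoints when $\sigma_n=0$.

The assertions in (i) and (ii) are proved in Appendix~\ref{a-approx}. The three steps use nothing but the data.

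To state the error, let $\varphi$ be the conformal map of $E_R$ onto the unit disc with $\varphi(0)=0$ and $\varphi'(0)>0$. It is odd, and it is real and increasing on $[-1,1]$. By Schwarz's formula \cite{Nehari}, $k=\varphi(1)^2<1$ is the elliptic modulus with nome $\tau=R^{-4}$,
\begin{equation}
k(R)=\frac4{R^2}\prod_{j\geqslant1}\left(\frac{1+\tau^{2j}}{1+\tau^{2j-1}}\right)^4<\frac4{R^2}.\label{k}
\end{equation}
The Blaschke factors that vanish at $z=\pm1$, and their product, are
\begin{equation}
b_\pm=\frac{\sqrt k\mp\varphi}{1\mp\sqrt k\,\varphi},\qquad
b=b_+b_-=\frac{k-\varphi^2}{1-k\varphi^2}.
\end{equation}
On $[-1,1]$ we have $0\leqslant b_\pm\leqslant2\sqrt k/(1+k)<1$ and $0\leqslant b\leqslant k$. The maximum $b=k$ is attained only at $z=0$, and it is non-degenerate.

\begin{theorem}\label{t-metric}
(a) For all data with $g(\pm1)>0$, the function $g^{[n]}$ is rational, has these data, and is finite and positive on $[-1,1]$.

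(b) If the data come from a function with $\|g\|_R\leqslant n$, then for $1\leqslant\varrho<R$ and $z\in\bar E_\varrho$,
\begin{equation}
|G^{[n]}-g|\leqslant2n\,\frac{R^2+\varrho^2}{R^2-\varrho^2}\,|b_+|^{n_+}|b_-|^{n_-}.\label{err}
\end{equation}
In particular, for balanced data,
\begin{equation}
\max_{[-1,1]}|G^{[n]}-g|\leqslant2n\,\frac{R^2+1}{R^2-1}\,k(R)^n.\label{err-real}
\end{equation}

(c) If $g$ is analytic and positive on $[-1,1]$, then $g^{[n]}=G^{[n]}$ for all large $n$.
\end{theorem}

Part (a) follows from the construction. For part (b), assume that the data are not linear. Minimality gives $\|G_R\|_R\leqslant\|g\|_R\leqslant n$, so $R\leqslant R_n$ and $\|G^{[n]}\|_R\leqslant n$. For linear data the last bound is trivial. Hence $G^{[n]}-g$ has zero data and seminorm at most $2n$, and Lemma~\ref{l-schwarz} of Appendix~\ref{a-approx} gives Eq.~\eqref{err}. For part (c), fix $R$ with $\|g\|_R<\infty$. Then (b) applies for large $n$, so $G^{[n]}\to g$ uniformly, while the lower bound imposed in step (iii) tends to zero.

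Thus one sequence of approximants attains the rate $k(R)$ for every $R$ with $\|g\|_R<\infty$.

\subsection{Spherically symmetric metrics}\label{s-gen}

We write the line element as
\begin{equation}
ds^2=-e^{2h}f\,dt^2+\frac{dr^2}{f}+r^2d\Omega_2,
\end{equation}
and define $A(z)$ and $B(z)$ by
\begin{equation}
N=e^{2h}f=(1-u)A,\qquad F=e^hf=(1-u)B.
\end{equation}
A metric is \emph{admissible} if $A$ and $B$ are analytic and positive on the closed interval $[-1,1]$ and $A(-1)=B(-1)=1$. It is then asymptotically flat and has a regular horizon with surface gravity $\kappa=B(1)/2>0$.

The approximating metric is obtained by replacing $(A,B)$ with $(A^{[n]},B^{[n]})$. By Theorem~\ref{t-metric}(a) it is admissible whenever $A(1),B(1)>0$, whatever the other coefficients are. It has neither poles nor additional horizons at $r>1$. Its components are rational in $r$, as is required for Frobenius computations of QNMs \cite{KMZ}.

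If $h\equiv0$, then $A=B$, and the approximant also has $h\equiv0$. In the notation of Ref.~\cite{MSST} the two expansions are
\begin{equation}
f=\sum_{j\geqslant1}\alpha_jx^j,\qquad f=1-\sum_{j\geqslant1}\beta_ju^j .
\end{equation}
The data of $A$ are equivalent to $\alpha_1,\dots,\alpha_{n_+}$ and $\beta_1,\dots,\beta_{n_--1}$. The two orders can be chosen independently, and the only restriction is $\alpha_1>0$. By Eq.~\eqref{err}, convergence is geometric even if $n_-$ is kept fixed, as it is in the RZ scheme.

\subsection{The three-parameter approximant}\label{s-min}

The minimal approximant $f_3$ of Ref.~\cite{MSST} depends on $\delta_1=\alpha_1-1$, $\delta_2=\alpha_2+1$ and $\delta_\beta=\beta_1-1$. These are the balanced data of order $n=2$:
\begin{gather}
A(1)=1+\delta_1,\qquad\partial_zA(1)=-\tfrac12(\delta_1+\delta_2),\nonumber\\
A(-1)=1,\qquad\partial_zA(-1)=-\tfrac12\delta_\beta .
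\end{gather}
Since $T_j'(\pm1)=(\pm1)^{j+1}j^2$, they impose two conditions on the Chebyshev coefficients $A_2,A_3,\dots$:
\begin{align}
\sum_{j\geqslant1}4j^2A_{2j}&=d_e\equiv\tfrac14(\delta_\beta-\delta_1-\delta_2),\\
\sum_{j\geqslant1}4j(j+1)A_{2j+1}&=d_o\equiv-\tfrac14(\delta_\beta+3\delta_1+\delta_2).
\end{align}
The Cauchy--Schwarz inequality then identifies the minimizer,
\begin{align}
G^{[2]}={}&1+\delta_1u+\frac{d_e}{4S_e}\sum_{j\geqslant1}j^2\tau^j(T_{2j}-1)\nonumber\\
&+\frac{d_o}{4S_o}\sum_{j\geqslant1}j(j+1)\tau^j(T_{2j+1}-z),\label{G2}
\end{align}
where $S_e=\sum_{j\geqslant1}j^4\tau^j$ and $S_o=\sum_{j\geqslant1}j^2(j+1)^2\tau^j$. Unless $d_e=d_o=0$, Eq.~\eqref{select} fixes $\tau\in(0,1)$ through
\begin{equation}
\frac{d_e^2}{S_e}+\frac{d_o^2}{\sqrt\tau\,S_o}=64 .
\end{equation}

Let $\delta=\max(|\delta_1|,|\delta_2|,|\delta_\beta|)$ be small. As $S_e\geqslant\tau$ and $S_o\geqslant4\tau$, we find $\tau=\cO(\delta^{4/3})$. The terms with $j=1$ dominate Eq.~\eqref{G2} and $\sigma_2=0$, so
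\begin{align}
A^{[2]}={}&1-\delta_\beta u(1-u)^2+\delta_1u^2(3-2u)\nonumber\\
&+(\delta_1+\delta_2)u^2(1-u)+\cO(\delta^{7/3}),\label{cubic}
\end{align}
uniformly on $[-1,1]$ together with each derivative. The Schwarzschild limit is therefore the same from every direction in parameter space. The leading part of Eq.~\eqref{cubic} is the cubic Hermite interpolant. The first RZ truncation is also a cubic, built from $\alpha_1$, $\beta_1$ and $\beta_2$.

\subsection{Reissner--Nordstr\"om, Bardeen and Hayward metrics}\label{s-ex}

For the Reissner--Nordstr\"om metric $A=1-q^2u$ is linear. It is reproduced exactly at every order, for all $q^2<1$.

The Bardeen and Hayward \cite{Hayward} metrics have
\begin{equation}
f=1-u\left(\frac{1+q^2}{1+q^2u^2}\right)^{3/2},\quad
f=1-u\,\frac{1+q^3}{1+q^3u^3},\label{BH}
\end{equation}
with $q\geqslant0$. They are admissible for $q^2<\frac12$ and $q^3<\frac12$, respectively. A point lies outside $\bar E_R$ when $2(|u|+|u-1|)>R+1/R$. The Bardeen singularities $u=\pm i/q$ give $2(|u|+|u-1|)>2(\sqrt2+\sqrt3)$, so we may take $R=6$. The Hayward singularities $u=-1/q$ and $u=e^{\pm i\pi/3}/q$ allow $R=9/2$. By Eq.~\eqref{k},
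\begin{equation}
k_{\rm Bardeen}<\tfrac19,\qquad k_{\rm Hayward}<\tfrac15\label{rates}
\end{equation}
throughout both non-extremal families.

\subsection{Comparison to the M-fraction and RZ expansions}\label{s-comp}

The approximant $f_3$ of Ref.~\cite{MSST} can be written as $1-\beta_1P/(xP+\beta_1^3)$, where $P(x)$ is a quadratic with leading coefficient $1-2\alpha_1\beta_1-\alpha_2\beta_1^2$. If $\beta_1>0$ and this coefficient is negative, the denominator has a zero at some $x>0$, which the numerator cannot cancel. For $\beta_1=1$ this excludes the entire half-plane $2\delta_1+\delta_2>0$, whose boundary contains the Schwarzschild point.

Going to higher order does not remove the problem. Take $h\equiv0$. Both continued fractions replace a function $g(u)$ by $P/Q$, with $\deg P\leqslant m-1$ and $\deg Q\leqslant m$, such that
\begin{equation}
Qg-P\ \text{ has $2m$ zeros at } u\in\{0,1\},\label{lin}
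\end{equation}
with prescribed multiplicities. For the M-fraction of order $m$ we have $g=(1-f)/u$. For each $m$ we fix any division of the conditions between the endpoints, with at least one at the horizon. For the RZ fraction truncated after $a_{2m}$ we have $g=(A-A_{\leqslant2})/u^3$, where $A_{\leqslant2}$ is the quadratic Taylor polynomial at $u=0$, and all conditions are at the horizon.

Let $X_R$ be the set of admissible $A$ with $\|A\|_R<\infty$, with the distance given by the norm $|g_0|+|g_1|+\|g\|_R$. It is an open subset of a complete metric space.

\begin{theorem}\label{t-div}
For every $R>1$ there is a dense $G_\delta$ set of metrics in $X_R$ with the following property. In every open interval of the exterior, infinitely many M-fraction approximants and infinitely many RZ approximants have a pole.
\end{theorem}

For these metrics neither expansion converges uniformly on any interval, whereas Eq.~\eqref{err-real} applies to all of $X_R$ at large $n$. Such behavior of Pad\'e approximants is well known in approximation theory \cite{Wallin,Lub,Borwein,CNW}. Appendix~\ref{a-div} adapts the category argument to the two schemes at hand.

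The weak energy condition does not prevent the divergence. The density and tangential pressure obey $8\pi\rho=u^2(1-f+u\partial_uf)$ and $\rho+p_\|=\frac12u\partial_u\rho$. After division by $u^4$, both expressions depend continuously on $A\in X_R$, and they are positive constants for a charged Reissner--Nordstr\"om metric. The condition therefore holds on a non-empty open subset of $X_R$.

\section{Quasinormal modes}\label{s-qnm}

We define the frequencies in Sec.~\ref{s-setup}, prove their convergence in Sec.~\ref{s-conv}, and compare the rate with that of all other methods in Sec.~\ref{s-opt}.

\subsection{Setting up the problem}\label{s-setup}

Fix the spin $s\in\{0,1,2\}$ and the multipole $l\geqslant s$. With time dependence $e^{-i\omega t}$ and $r_*=\int_2^rdr/F$, the Regge--Wheeler equation is \cite{BNV}
\begin{gather}
\partial_{r_*}^2\psi+(\omega^2-FU)\psi=0,\label{RW}\\
U=u^2\Big[\lambda\frac AB+s(s-1)F-(1-s)u\,\partial_uF\Big],
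\end{gather}
where $\lambda=l(l+1)-s(s-1)$. For $s=2$ it describes axial perturbations, as in Ref.~\cite{MSST}.

Let $\Omega$ be the complex plane cut along $-i[0,\infty)$, so that $|\arg\omega-\pi/2|<\pi$. For $\omega\in\Omega$ the ingoing and outgoing solutions are
\begin{equation}
\psi_\rin=e^{-i\omega r_*}\chi_\rin,\qquad\psi_\rout=e^{i\omega r_*}\chi_\rout .
\end{equation}
Here $\chi_\rin$ is analytic and equal to $1$ at $r=1$. The function $\chi_\rout$ tends to $1$ as $r\to\infty$ along the ray $\arg r=\pi/2-\arg\omega$, on which $e^{i\omega r}$ decays. This ray is reached from the real axis along a large circle. The QNM frequencies are the zeros in $\Omega$ of the Wronskian
\begin{equation}
W(\omega)=[\psi_\rin,\psi_\rout]\equiv F(\psi_\rin\psi_\rout'-\psi_\rin'\psi_\rout),
\end{equation}
where primes now denote $\partial_r$. Multiplicities are those of the zeros of $W$.

To treat high overtones we continue $W$ across the cut and remove the poles at $\omega=-ij\kappa$. For an integer $J\geqslant1$ put
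\begin{equation}
D(\omega)=W(\omega)\prod_{j=1}^J\Big(1-\frac{i\omega}{j\kappa}\Big).\label{D}
\end{equation}
In $\Omega$ this function has the same zeros as $W$. We consider it on the part
\[
\Sigma_J=\{a<|\omega|<\kappa J/2,\ |\arg\omega-\pi/2|<2\pi\}
\]
of the Riemann surface of $\ln\omega$, where $a>0$ is arbitrary.

\begin{lemma}\label{l-W}
Fix an admissible metric, $a>0$, and $\varrho>1$ such that $A$, $B$ and $1/B$ are holomorphic on $\bar E_\varrho$. There are $\varepsilon_0,C>0$ with the following property. Let $\delta A$ and $\delta B$ be holomorphic in $E_\varrho$, vanish at $z=\pm1$, and be bounded by $\varepsilon\leqslant\varepsilon_0$. Then, for every $J$, the function $\tilde D$ of the perturbed metric is holomorphic on $\Sigma_J$ and
\begin{gather}
|\tilde D|\leqslant e^{CJ},\qquad|\tilde D-D|\leqslant\varepsilon e^{CJ},\label{Dbound}\\
|\tilde D-D-\delta D|\leqslant\varepsilon^2e^{CJ},\label{Dsecond}
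\end{gather}
where $\delta D$ is the first variation. For real perturbations, $\tilde W(i\varpi)=-2\varpi+\cO(1)$ uniformly as $\varpi\to+\infty$.
\end{lemma}

The proof is in Appendix~\ref{a-wave}. The lemma requires smallness in a complex neighborhood of the exterior, however thin. The step-like and rapidly oscillating perturbations of Refs.~\cite{Nollert,JMS} are not small in this sense. By Eq.~\eqref{err}, the errors of our approximants are.

\subsection{QNMs with the Pad\'e-type approximants}\label{s-conv}

Let $\cS$ and $\cS_n$ be the sets of QNM frequencies of a metric and of its approximant of order $n$.

\begin{theorem}\label{t-qnm}
Consider an admissible metric with $\|A\|_R,\|B\|_R<\infty$, and balanced data.

(a) Take a bounded open set whose closure lies in $\Omega$ and whose boundary avoids $\cS$. For large $n$ it contains equally many points of $\cS_n$ and of $\cS$, counted with multiplicity. A frequency $\omega_0\in\cS$ of multiplicity $m$ attracts exactly $m$ frequencies $\omega^{[n]}\in\cS_n$, and
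\begin{equation}
\limsup_{n\to\infty}|\omega^{[n]}-\omega_0|^{1/n}\leqslant k(R)^{1/m}.\label{qnm-rate}
\end{equation}

(b) There are $c,C,\varpi_0,n_0>0$ such that, for $n\geqslant n_0$, every $\omega\in\cS$ with $|\omega|\geqslant\varpi_0$ lies within the distance
\begin{equation}
C|\omega|\,e^{-cn/|\omega|}\label{overtone}
\end{equation}
of $\cS_n$ or of the cut. The same is true with $\cS$ and $\cS_n$ interchanged.

For unbalanced data both statements hold with $k$ replaced by $2\sqrt k/(1+k)$.
\end{theorem}

To prove this, fix $k_1\in(k,1)$. Since $|b|\leqslant k$ on $[-1,1]$, there is a $\varrho>1$, as close to $1$ as we wish, with $\max_{\bar E_\varrho}|b|<k_1$. By Theorem~\ref{t-metric}, for large $n$ the errors $A^{[n]}-A$ and $B^{[n]}-B$ satisfy the hypotheses of Lemma~\ref{l-W} with $\varepsilon=k_1^n$. For unbalanced data we use the bound on $b_\pm$ in the same way.

For part (a), fix $a$ and $J$ so that $\Sigma_J$ contains the closure of the given set. Equation~\eqref{Dbound} gives $|W^{[n]}-W|\leqslant Ck_1^n$ there, and $W\not\equiv0$ by the last statement of the lemma. Near $\omega_0$ we have $|W|\geqslant c|\omega-\omega_0|^m$. Rouch\'e's theorem places exactly $m$ zeros of $W^{[n]}$ within $Ck_1^{n/m}$ of $\omega_0$, and $|W|>|W^{[n]}-W|$ outside these discs. Letting $k_1\to k$ gives Eq.~\eqref{qnm-rate}.

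For part (b), take $a=1$. Let $\omega$ be a frequency of either metric, with $\varpi=|\omega|$ large, and put $J=\lceil4\varpi/\kappa\rceil$. The rectangle
\[
\big|\ln|\omega'/\varpi|\big|<\ln2,\qquad|\arg\omega'-\pi/2|<2\pi
\]
in the variable $\ln(\omega'/\varpi)$ does not depend on $\varpi$, and it corresponds to a subset of $\Sigma_J$. Map it conformally onto the unit disc, sending $\omega'=i\varpi$ to $0$. The image $\xi$ of $\omega$ lies in a fixed compact subset of the disc.

Let $\Phi$ be $e^{-CJ}$ times the function \eqref{D} of the other metric. Lemma~\ref{l-W} gives
\[
|\Phi|\leqslant1,\qquad|\Phi(0)|\geqslant e^{-CJ},\qquad|\Phi(\xi)|\leqslant k_1^n .
\]
By Lemma~\ref{l-min} of Appendix~\ref{a-wave}, the pseudo-hyperbolic distance $\eta$ from $\xi$ to the zeros of $\Phi$ obeys $(\eta/e)^{CJ}\leqslant k_1^n$. Hence $\eta\leqslant e^{1-cn/\varpi}$.

If $\eta\geqslant\frac12$, the claim holds for a suitable $C$, because the cut is within $\varpi$ of $\omega$. Otherwise $\Phi$ has a zero $\omega'$ with $|\ln(\omega'/\omega)|\leqslant C\eta$. Either $\omega'$ lies in $\Omega$ and is a QNM frequency, or the segment joining it to $\omega$ in the rectangle meets the cut. This proves Eq.~\eqref{overtone}.

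Part (a) covers every overtone off the cut and excludes spurious modes in compact subsets of $\Omega$. Part (b) shows how the required order grows with the overtone: the distance \eqref{overtone} is $\cO(1/n)$ simultaneously for all $\varpi_0\leqslant|\omega|\leqslant cn/(2\ln n)$. By Eq.~\eqref{rates}, each simple frequency of a non-extremal Bardeen or Hayward black hole is obtained with error $\cO(9^{-n})$ or $\cO(5^{-n})$, respectively.

\subsection{Benchmarking against all other methods}\label{s-opt}

By a \emph{method} we mean any sequence of rules that assign an estimate $Y^{[n]}$ of a quantity $Y$ to the balanced data of order $n$. The rules may be nonlinear, may depend on $R$, and need not construct a metric.

\begin{theorem}\label{t-opt}
Let $(A,B)$ be admissible with $\|A\|_R,\|B\|_R<\infty$, and let $\eta>0$. Let $Y$ be either the value of $A$ at $z=0$, or a simple QNM frequency with $l\geqslant1$, followed continuously under small changes of the metric. For every method there is an admissible metric $(\tilde A,B)$ with $\|\tilde A-A\|_R\leqslant\eta$ for which
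\begin{equation}
\limsup_{n\to\infty}|Y^{[n]}-Y|^{1/n}\geqslant k(R).
\end{equation}
\end{theorem}

The proof is in Appendix~\ref{a-opt}. Thus the exponential rates in Eq.~\eqref{err-real} and, for these modes, in Eq.~\eqref{qnm-rate} cannot be improved, even if $R$ and an approximation to the metric are known in advance.

\section{Light rings}\label{s-lr}

LRs are the critical points of $N/r^2=u^2(1-u)A$ \cite{CBH}. They are the zeros in $0<u<1$ of
\begin{equation}
\Lambda=(2-3u)A+u(1-u)\partial_uA .\label{Lambda}
\end{equation}
A LR is non-degenerate if the zero is simple, and the sign of $\partial_u\Lambda$ then decides its stability. The shadow radius is $r_{\rm sh}=(\max N/r^2)^{-1/2}$.

\begin{theorem}\label{t-lr}
Consider an admissible metric with $\|A\|_R<\infty$ whose LRs are non-degenerate, and balanced data. For large $n$ the approximant has the same number of LRs, with the same stability. A LR at $z_\gamma$, of radius $r_\gamma$, satisfies
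\begin{equation}
\limsup_{n\to\infty}|r_\gamma^{[n]}-r_\gamma|^{1/n}\leqslant b(z_\gamma)\leqslant k(R).\label{lr-rate}
\end{equation}
The rate $b(z_\gamma)$ is optimal in the sense of Theorem~\ref{t-opt}.
\end{theorem}

Indeed, Eq.~\eqref{err} and Cauchy's estimates show that $\Lambda^{[n]}\to\Lambda$ uniformly on $[-1,1]$, together with the first derivative. The endpoint values of $\Lambda$ are $2$ and $-A(1)\neq0$. Hence the simple zeros persist with the same signs of the slopes, and no others appear. For any $k_1>b(z_\gamma)$ the same estimates give $\Lambda^{[n]}-\Lambda=\cO(k_1^n)$ on a small disc around $z_\gamma$, which proves Eq.~\eqref{lr-rate}. Optimality is shown in Appendix~\ref{a-opt}.

The shadow requires no assumption of non-degeneracy. If $|A^{[n]}/A-1|\leqslant\varepsilon<1$ on $[-1,1]$, then
\begin{equation}
(1+\varepsilon)^{-1/2}\leqslant r_{\rm sh}^{[n]}/r_{\rm sh}\leqslant(1-\varepsilon)^{-1/2},
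\end{equation}
so it inherits the bound \eqref{err-real}.

We now turn to the lowest order. If $A=1+\hat a(u)$ with $\hat a$ small in $C^2$, then to first order
\begin{equation}
r_\gamma=\tfrac32-\tfrac16\partial_u\hat a\big(\tfrac23\big),\quad
r_{\rm sh}=\tfrac{3\sqrt3}2\Big[1-\tfrac12\hat a\big(\tfrac23\big)\Big].\label{first}
\end{equation}
Inserting Eq.~\eqref{cubic} gives
\begin{align}
r_\gamma^{[2]}&=\frac32-\frac{4\delta_1+\delta_\beta}{18}+\cO(\delta^2),\label{lr2}\\
r_{\rm sh}^{[2]}&=\frac{3\sqrt3}2\Big[1-\frac{12\delta_1+2\delta_2-\delta_\beta}{27}\Big]+\cO(\delta^2).\label{sh2}
\end{align}
At this order the LR depends only on the surface gravity and the mass. Reference~\cite{MSST} obtains $r_\gamma=\frac32+\frac16(\delta_1+\delta_2)$ from the same input.

Equations~\eqref{lr2} and \eqref{sh2} are exact at first order whenever the first-order deviation $\hat a$ is a polynomial of degree at most three. This is so for all three models of Sec.~\ref{s-ex}. Expanding their metric functions and using Eq.~\eqref{first} gives Table~\ref{tab}.

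\begin{table}[ht]
\caption{Leading term of $r_\gamma-\frac32$. The last two columns use the same coefficients $\alpha_1,\alpha_2,\beta_1$.}\label{tab}
\begin{ruledtabular}
\begin{tabular}{lcccc}
Model&$-\hat a(u)$&Exact&Eq.~\eqref{lr2}&Ref.~\cite{MSST}\\\hline
RN&$q^2u$&$q^2/6$&$q^2/6$&$q^2/6$\\
Bardeen&$\frac32q^2(u+u^2)$&$7q^2/12$&$7q^2/12$&$3q^2/4$\\
Hayward&$q^3(u+u^2+u^3)$&$11q^3/18$&$11q^3/18$&$q^3$
\end{tabular}
\end{ruledtabular}
\end{table}

\section{Discussion}\label{s-disc}

The near-horizon and far-field coefficients of a non-extremal black hole can always be joined by a regular rational metric. For admissible metrics our construction recovers the metric functions, the LRs and the simple QNM frequencies with $l\geqslant1$ at the best exponential rate that these coefficients allow. It differs from a continued fraction in the treatment of the poles, which are confined to two real points outside the physical interval and positioned by Eq.~\eqref{select}.

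The results have several limitations. Optimality is a worst-case statement, and Theorem~\ref{t-div} is a statement about category. For a particular model a continued fraction may converge, and may do so faster. We have made no numerical comparison at finite order. The coefficients are assumed to be exact, and analytic continuation amplifies errors in them. The constants in Theorem~\ref{t-qnm} depend on the metric and on $l$, and modes on the cut are not treated. In a modified theory of gravity the equation for $s=2$ may differ from Eq.~\eqref{RW}.

Finally, the convergence proofs use analyticity at $u=0$, which excludes Yukawa, Gaussian and logarithmic tails. For such metrics the ellipses would have to be replaced by domains with a corner at $u=0$. This extension and the extension to rotating black holes remain open.

\appendix

\section{Properties of the approximants}\label{a-approx}

\emph{Step (i).} Put $\pi_j=P_+(j^2)+(-1)^jP_-(j^2)$. Equation~\eqref{side} says that $\pi_0=\pi_1=0$, so a function of the form \eqref{GR} is
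\[
G=c_0+c_1z+\sum_{j\geqslant2}\pi_jR^{-2j}T_j .
\]
Its seminorm is finite, and its inner product with any $g$ of finite seminorm is $\langle G,g\rangle_R=\sum_{j\geqslant0}\pi_jg_j$. The derivatives
\[
T_j^{(i)}(\pm1)=(\pm1)^{i+j}\prod_{p=0}^{i-1}\frac{j^2-p^2}{2p+1}
\]
are $(\pm1)^j$ times polynomials in $j^2$ of exact degree $i$. Therefore $\langle G,g\rangle_R$ is a linear combination of the data of $g$, and it vanishes if those data do.

If $G$ itself has zero data, it follows that $\|G\|_R=0$. Then all $\pi_j$ vanish, so $P_\pm=0$, and $G(\pm1)=0$ gives $c_0=c_1=0$. The square system is thus non-singular. If $g$ has the same data as its solution $G_R$, orthogonality gives
\[
\|g\|_R^2=\|G_R\|_R^2+\|g-G_R\|_R^2 .
\]
Hence $G_R$ is the unique minimizer.

\emph{Step (ii).} Let $\mu(R)=\|G_R\|_R$. The entries of the linear system are rational in $y$ and regular for $0<y<1$. Hence $\mu^2$ is rational in $y$ and continuous. If the data are not linear, then $\mu>0$. For $R<R'$ we have $\|g\|_R\leqslant(R/R')^2\|g\|_{R'}$, and so $\mu(R)\leqslant(R/R')^2\mu(R')$. Thus $\mu$ is strictly increasing and unbounded.

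The polynomial multiples of $w(z)=(1-z)^{n_+}(1+z)^{n_-}$ are dense in $L^2$ with the Chebyshev weight: if $v$ is orthogonal to all of them, then $vw=0$. Subtracting such a multiple from any interpolating polynomial, we obtain a polynomial with the given data and with $\sum_j g_j^2$ arbitrarily small. As $R\to1$ its squared seminorm tends to $\sum_{j\geqslant2}g_j^2$. Hence $\mu(R)\to0$.

\begin{lemma}\label{l-schwarz}
If $g$ has zero data and $\|g\|_R<\infty$, then on $\bar E_\varrho$, $1\leqslant\varrho<R$,
\[
|g|\leqslant\frac{R^2+\varrho^2}{R^2-\varrho^2}\,\|g\|_R\,|b_+|^{n_+}|b_-|^{n_-}.
\]
\end{lemma}

\emph{Proof.} Put $z=\frac12(\zeta+1/\zeta)$, so that $T_j=\frac12(\zeta^j+\zeta^{-j})$. As $R'\uparrow R$, the mean of $|g|^2$ over $|\zeta|=R'$ tends to
\begin{equation}
\cM(g)=|g_0|^2+\tfrac14\sum_{j\geqslant1}|g_j|^2(R^{2j}+R^{-2j}).\label{parseval}
\end{equation}
The quotient $v=g/(b_+^{n_+}b_-^{n_-})$ is holomorphic in $E_R$. Since $|b_\pm|\to1$ uniformly at the boundary, $\cM(v)=\cM(g)$. On $\bar E_\varrho$ we have $|T_j|\leqslant\varrho^j$, and the Cauchy--Schwarz inequality gives
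\[
|v|^2\leqslant\Big(1+\frac{4\varrho^2}{R^2-\varrho^2}\Big)\cM(g)\leqslant2\,\frac{R^2+\varrho^2}{R^2-\varrho^2}\,\cM(g).
\]
From $g(\pm1)=0$ we get $g_0=-\sum_{j\geqslant1}g_{2j}$ and $g_1=-\sum_{j\geqslant1}g_{2j+1}$. Therefore $|g_0|^2+R^2|g_1|^2\leqslant\|g\|_R^2/(R^4-1)$, and
\[
\cM(g)\leqslant\frac12\,\frac{R^4+1}{R^4-1}\|g\|_R^2\leqslant\frac12\,\frac{R^2+\varrho^2}{R^2-\varrho^2}\|g\|_R^2 .
\]
The two displayed bounds prove the lemma. \hfill$\square$

\section{Divergence of the continued fractions}\label{a-div}

We prove Theorem~\ref{t-div}. Fix one of the two schemes, an open interval $I\subset(0,1)$ in $u$, and an integer $m_0$. Condition \eqref{lin} is a system of $2m$ homogeneous linear equations for the $2m+1$ coefficients of $(P,Q)$. Let $Z(I,m_0)$ be the set of $A\in X_R$ such that, for some $m\geqslant m_0$, this system has full rank and $Q$ has a simple zero in $I$ at which $P\neq0$.

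The entries of the system are real and depend continuously on $A$. Full rank and simple real zeros persist under small changes, so $Z(I,m_0)$ is open.

To show that it is dense, it suffices to approximate a polynomial $A\in X_R$. The corresponding $g$ is also a polynomial. Choose $u_0\in I$ and $m\geqslant\max(m_0,3,\deg g+3)$, and for small $\eta\neq0$ put
\[
Q=u-u_0,\qquad P=(u-u_0)g+\eta(u-1)^{m-1}.
\]
These polynomials are coprime, and $\deg P=m-1$. Let $H$ be a polynomial that matches $(u-1)^{m-1}/(u-u_0)$ in the $2m$ prescribed conditions. In particular $H(1)=0$. The function $g+\eta H$ corresponds to the polynomial
\[
A_\eta=A-\eta\,\frac{uH}{1-u}\quad\text{or}\quad A_\eta=A+\eta u^3H
\]
in the M-fraction or RZ scheme, respectively. In both cases $A_\eta\to A$ in $X_R$ as $\eta\to0$.

Since $g+\eta H$ matches $P/Q$ in all $2m$ conditions, $(P,Q)$ solves the system for $A_\eta$. If $(\hat P,\hat Q)$ is any solution, then $\hat QP-\hat PQ$ has $2m$ zeros and degree at most $2m-1$, so it vanishes. Coprimality and $\deg P=m-1$ force $(\hat P,\hat Q)$ to be a constant multiple of $(P,Q)$. Hence the rank is full and $A_\eta\in Z(I,m_0)$.

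We now intersect the sets $Z(I,m_0)$ over both schemes, all $m_0$, and all $I$ with rational endpoints. By Baire's theorem the intersection is a dense $G_\delta$. \hfill$\square$

\section{The radial wave equation}\label{a-wave}

\emph{Proof of Lemma~\ref{l-W}.} Consider $(A,B)+\zeta(\delta A,\delta B)$ for complex $|\zeta|<2\varepsilon_0/\varepsilon$. We show that $D$ is holomorphic in $(\omega,\zeta)$ and bounded by $e^{CJ}$. Cauchy's estimates in $\zeta$ then give Eqs.~\eqref{Dbound} and \eqref{Dsecond}, after enlarging $C$.

Choose $\varepsilon_0\leqslant\frac14\min_{\bar E_\varrho}|B|$. On a slightly smaller ellipse the functions $B$, $1/B$, $\partial_uF$ and $U/u^2$ are then bounded uniformly in the perturbation. Both $\kappa$ and the value $F=1$ at $u=0$ are unchanged. All constants below are independent of the perturbation, of $J$, and of $\omega\in\Sigma_J$.

\emph{The horizon.} The function $\chi_\rin$ satisfies
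\[
x\chi''+p\chi'+v\chi=0,
\]
where $p=x(F'-2i\omega)/F$ and $v=-xU/F$. The Taylor coefficients of $p$ and $v$ obey $|p_i|,|v_i|\leqslant C_1Jx_0^{-i}$ for a fixed $x_0\leqslant1$. Moreover $p_0=1-\nu$, where $\nu=i\omega/\kappa$ and $|\nu|<J/2$. For $\chi=\sum_j\chi_jx^j$ with $\chi_0=1$ we get
\begin{equation}
j(j-\nu)\chi_j=-\sum_{i<j}(i\,p_{j-i}+v_{j-1-i})\chi_i ,\label{rec}
\end{equation}
where $i$ is a summation index. The sums $S_j=\sum_{i\leqslant j}|\chi_i|x_0^i$ therefore satisfy
\[
S_j\leqslant\big(1+C_1J/|j-\nu|\big)S_{j-1}.
\]
For $j>J$ the factor in parentheses is at most $1+2C_1$. For $j\leqslant J$ its product with $|1-\nu/j|$ is at most $(C_1+2)J/j$. Let $\Pi$ be the product in Eq.~\eqref{D}. Using $J^J/J!\leqslant e^J$, we obtain
\[
|\Pi\chi_j|\,x_0^j\leqslant[e(C_1+2)]^J(1+2C_1)^j .
\]
Each $\Pi\chi_j$ is holomorphic in $(\omega,\zeta)$. At the fixed point $x_1=x_0/(2+4C_1)$, the quantities $\Pi\psi_\rin$ and $\Pi F\psi_\rin'$ are thus holomorphic and bounded by $e^{CJ}$.

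\emph{Infinity.} Fix $L>2$ so large that the disc $|u|\leqslant1/L$ lies in the smaller ellipse and $|F-1|\leqslant\frac12$ on it. Then $|\arg F|\leqslant\pi/6$ there. Take a ray $\arg r=\theta$, $|r|\geqslant L$, with $|\theta|\leqslant2\pi$ and $|\theta+\arg\omega-\pi/2|<\pi/6$. Along it $\mathrm{Re}(i\omega r_*)$ decreases at least linearly. Hence
\[
\mathcal E(r,\hat r)=e^{2i\omega[r_*(\hat r)-r_*(r)]}
\]
has modulus at most $1$ when $|\hat r|\geqslant|r|$. The outgoing solution satisfies
\begin{align}
\chi(r)&=1+\int_r^\infty\frac{\mathcal E(r,\hat r)-1}{2i\omega}\,U(\hat r)\chi(\hat r)\,d\hat r,\label{volt}\\
F\chi'(r)&=-\int_r^\infty\mathcal E(r,\hat r)\,U(\hat r)\chi(\hat r)\,d\hat r.\label{volt2}
\end{align}
Since $\int|U\,dr|\leqslant C$, the Volterra series converges uniformly. It gives $|\chi-1|\leqslant e^{C/|\omega|}-1$ and $|F\chi'|\leqslant C$, and its sum is holomorphic in $(\omega,\zeta)$.

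The point $r=\infty$ is an irregular singular point of rank one. The solution with $\chi\to1$ is therefore unique and is the same for all rays with $|\arg(-i\omega r)|<\pi/2$ (Ref.~\cite{Olver}, Chap.~7, Sec.~2). So $\theta$ may be held fixed while $\omega$ varies locally. At $r=Le^{i\theta}$ both $\psi_\rout$ and $F\psi_\rout'$ are bounded by $e^{CJ}$.

\emph{The connection.} Join $r=1+x_1$ to $Le^{i\theta}$ along the real axis and the circle $|r|=L$. This path has bounded length, and $1/F$ is bounded on it. The vector $(\psi,F\psi'/\omega)$ obeys a linear system with coefficients $\omega/F$ and $U/\omega-\omega/F$, which are $\cO(J)$. By Gr\"onwall's inequality its propagator is bounded by $e^{CJ}$, and it is holomorphic in $(\omega,\zeta)$. Hence $|D|\leqslant e^{CJ}$.

\emph{The imaginary axis.} For a real metric and $\omega=i\varpi$, Eqs.~\eqref{volt} and \eqref{volt2} hold on the whole exterior. So do their analogues for $\chi_\rin$, integrated from the horizon. As $\int_1^\infty|U|\,dr\leqslant C$, both solutions have $\chi=1+\cO(1/\varpi)$ and $F\chi'=\cO(1)$. Thus
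\[
W=2i\omega\chi_\rin\chi_\rout+[\chi_\rin,\chi_\rout]=-2\varpi+\cO(1).
\]
This completes the proof. \hfill$\square$

We also used the following form of the classical minimum modulus estimate. The pseudo-hyperbolic distance in the unit disc is $d(\xi,w)=|\xi-w|/|1-\bar w\xi|$.

\begin{lemma}\label{l-min}
Let $\Phi$ be holomorphic in the unit disc, with $|\Phi|\leqslant1$ and $|\Phi(0)|\geqslant e^{-\gamma}$. Let $|\xi|\leqslant\xi_0<1$. Let $\eta$ be the pseudo-hyperbolic distance from $\xi$ to the zeros of $\Phi$, with $\eta=1$ if there are none. Then $|\Phi(\xi)|\geqslant(\eta/e)^{C_0\gamma}$, where $C_0=2(1+\xi_0)/(1-\xi_0)$.
\end{lemma}

\emph{Proof.} We may assume $\eta>0$. By Riesz's factorization \cite{Duren}, $\Phi$ is a Blaschke product times a zero-free function $\Phi_1$ with $|\Phi_1|\leqslant1$. Harnack's inequality gives $-\ln|\Phi_1(\xi)|\leqslant-C_0\ln|\Phi_1(0)|$. For a zero $w$, put $d=d(\xi,w)\geqslant\eta$. From $-d\ln d\leqslant1-d$ we get $-\ln d\leqslant(1-d)\ln(e/\eta)$. Furthermore,
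\[
1-d\leqslant1-d^2=\frac{(1-|w|^2)(1-|\xi|^2)}{|1-\bar w\xi|^2}\leqslant-C_0\ln|w| .
\]
Summing over all factors gives $-\ln|\Phi(\xi)|\leqslant C_0\gamma\ln(e/\eta)$. \hfill$\square$

\section{Optimality of the rates}\label{a-opt}

We prove Theorem~\ref{t-opt} and the last statement of Theorem~\ref{t-lr}. Keep $B$ fixed and consider
\begin{equation}
\delta A=\eta'P(z)\,b(z)^n,\label{bump}
\end{equation}
where $P$ is a fixed real polynomial and $\eta'>0$. This perturbation has zero data of order $n$. Its seminorm is at most $2\eta'\sup_{E_R}|P|$ for all $n$. We fix $\varrho>1$ so close to $1$ that Lemma~\ref{l-W} applies and $\delta A=\cO(k_1^n)$ on $E_\varrho$ with $k_1^2<k$. We first bound from below the change $\Delta$ that it causes in each quantity.

\emph{The metric.} With $P=1$, the value at $z=0$ changes by $\Delta=\eta'k^n$.

\emph{A light ring.} With $P=z-z_\gamma$, the perturbed $\Lambda$ equals $2\eta'u_\gamma(1-u_\gamma)b(z_\gamma)^n$ at $z_\gamma$. Its derivative is bounded uniformly in $n$, so the LR moves by $\Delta\geqslant c\,b(z_\gamma)^n$.

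\emph{A QNM.} Let $\omega=\omega_0$, so that $\psi_\rin$ and $\psi_\rout$ are proportional. Let $\Gamma$ be the path from the horizon to infinity along the real axis, the arc and the ray of Appendix~\ref{a-wave}. We take $L$ so large that $|b|\leqslant k/2$ for $|r|\geqslant L$. The coordinate $r_*$ is unchanged and $\delta U=\lambda u^2\delta A/B$. Varying Eq.~\eqref{RW} gives
\[
[\delta\psi_\rin,\psi_\rout]'=-[\psi_\rin,\delta\psi_\rout]'=-\delta U\,\psi_\rin\psi_\rout .
\]
By Eq.~\eqref{rec}, $\delta\chi_\rin=\cO(x^{n+1})$. The first bracket is therefore $\cO(x^{n+1+\mathrm{Im}\,\omega_0/\kappa})$, and it vanishes at the horizon for large $n$. The second bracket is $e^{2i\omega_0r_*}$ times a bounded function on the ray, and it vanishes at infinity. The sum of the two brackets is $\delta W$, so
\begin{equation}
\delta W(\omega_0)=-\lambda\int_\Gamma\frac{\psi_\rin\psi_\rout}{B}\,\delta A\,\frac{dr}{r^2},\label{dW}
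\end{equation}
where $\lambda>0$ because $l\geqslant\max(1,s)$.

Near $z=0$ write $\psi_\rin\psi_\rout/B=w_0z^j[1+\cO(z)]$ with $w_0\neq0$, and take $P=z^j$. Outside a small real neighborhood of $z=0$ we have $|b|\leqslant k'<k$ on $\Gamma$. A fixed power of $b$ makes the integrand integrable at the horizon, so this part of $\Gamma$ contributes $\cO(k'^n)$. Laplace's method applied to the rest gives
\[
|\delta W(\omega_0)|\geqslant c\,n^{-j-1/2}k^n .
\]
By Eq.~\eqref{Dsecond} the higher-order terms are $\cO(k_1^{2n})$, so $|\tilde W(\omega_0)|$ obeys the same bound for large $n$. By Eq.~\eqref{Dbound}, $\partial_\omega\tilde W$ is bounded near $\omega_0$. The frequency therefore moves by $\Delta\geqslant c\,n^{-j-1/2}k^n$.

\emph{A single metric for infinitely many orders.} In each case $\Delta\to0$ as $n\to\infty$, and $\liminf\Delta^{1/n}$ is at least the claimed rate. Given a method, we define $A^{(0)}=A,A^{(1)},\dots$ inductively. At stage $i$ take the perturbation \eqref{bump} adapted to $A^{(i-1)}$, with seminorm at most $2^{-i}\eta$. Choose $n_i>n_{i-1}$ so large that:
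\begin{enumerate}
\item $\Delta_i>0$, and $\Delta_i^{1/n_i}$ is at least the rate for $A^{(i-1)}$ minus $1/i$;
\item $\Delta_i\leqslant\Delta_{i-1}/5$ if $i\geqslant2$;
\item $|\delta A|\leqslant2^{-i}\varepsilon_1$ on $E_\varrho$.
\end{enumerate}
Here $\varepsilon_1$ is fixed and so small that all these metrics remain admissible, and the mode or LR remains simple and depends continuously on $A$.

The functions $A^{(i-1)}$ and $A^{(i-1)}+\delta A$ have the same data of order $n_i$. The method therefore errs by at least $\Delta_i/2$ on one of them, which we call $A^{(i)}$. The limit $\tilde A=\lim A^{(i)}$ satisfies $\|\tilde A-A\|_R\leqslant\eta$ and has the same data of order $n_i$ as $A^{(i)}$. The later stages change $Y$ by at most $\Delta_i/4$ in total. Hence the error for $\tilde A$ at order $n_i$ is at least $\Delta_i/4$, for every $i$. In the case of a LR, the rates $b(z_\gamma)$ of the successive stages converge to that of $\tilde A$. This proves both statements. \hfill$\square$

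\end{document}
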